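\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}{Corollary}
\renewcommand{\thecorollaryA}{\Alph{corollaryA}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{In}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vv}{\mathbf v}

\title[The least height of an equation with a Puiseux solution]{The least height of a differential or $q$-difference equation with a Puiseux solution of given characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the least height of the Newton polygon of a differential or $q$-difference equation of order and degree one having a Puiseux solution with prescribed characteristic exponents. Any $q$ that is not a root of unity is allowed. The formula shows that the bound $r_1\cdots r_{g-1}$, proved by Cano, Fortuny and Rib\'on for reasonable equations, is false in general, and it tells exactly when it fails. Our lower bound holds in every order $k$. For differential equations of degree one it equals $r_1\cdots r_{g-k}$ and is optimal. We also bound the genus of the solutions in arbitrary order and degree.
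\end{abstract}

\maketitle

\section{Introduction}

The local Poincar\'e problem asks how singular an invariant curve of a plane foliation of given multiplicity can be. Its non-dicritical case underlies Carnicer's bound for the degree of invariant algebraic curves \cite{Car}. For arbitrary singular foliations, Cano, Fortuny and Rib\'on \cite{CFR20} proved the sharp estimate $\nu_0(\mathcal F)\geq r_1\cdots r_{g-1}$, where $r_1,\dots,r_g$ are the characteristic factors of an invariant branch. See \cite{FR,GH} for reducible curves and for the least multiplicity in an equisingularity class. In \cite{CFR} the same three authors approached the problem through the Newton polygon, which let them treat $q$-difference equations as well. We determine the optimal form of their bounds and extend it to higher order.

Let $\sigma$ be the Euler derivation $x\,d/dx$ or the operator $y(x)\mapsto y(qx)$. In the second case we fix $\log q$ and assume throughout that $q\in\C^*$ is \emph{not a root of unity}. Thus $\sigma(x^\mu)=\delta(\mu)x^\mu$, where $\delta(\mu)$ is $\mu$ or $q^\mu$, and $\delta$ is injective on $\mathbb Q$. Put $y_j=\sigma^j(y)$. An equation of order at most $k\geq1$ and \emph{degree one} is a nonzero series
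\begin{equation}\label{eq:P}
P=A(x,y)+B_1(x,y)y_1+\dots+B_k(x,y)y_k,\qquad A,B_j\in\C[[x,y]].
\end{equation}
Let $s$ be a Puiseux solution of positive order, with characteristic exponents $\mu_1<\dots<\mu_g$ and characteristic factors $r_1,\dots,r_g$. Put $n_i=r_1\cdots r_i$ and $n_0=1$. The complexity of $P$ is measured by its height $H(P)$ and by the relative height $H(P,s)\leq H(P)$, both recalled in Section~\ref{sec:prelim}.

For $k=1$, with $|q|\neq1$ in the $q$-difference case, three bounds are proved in \cite{CFR}:
\begin{itemize}
\item $H(P,s)\geq n_g-\sum(n_i-n_{i-1})$, the sum being over the dicritical characteristic exponents \cite[Theorem A]{CFR};
\item $H(P,s)>n_{g-1}-n_{g-2}$ \cite[Corollary A]{CFR};
\item $H(P,s)\geq n_{g-1}$ if $P$ is \emph{reasonable}, that is, if it is differential or $q^{1/n_g}$ satisfies none of a certain family of algebraic equations \cite[Theorem B]{CFR}.
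\end{itemize}
That paper does not decide whether the hypothesis of the last bound is needed, and we know of no later improvement.

Assume $g\geq k$, and define
\begin{equation}\label{eq:w}
\delta_i=\delta(\mu_i),\qquad L(T)=\prod_{j=g-k+1}^{g}(T-\delta_j),\qquad
w_i=\sum_{l=i}^{g-k}\frac{L(\delta_l)-L(\delta_{l+1})}{n_l}
\end{equation}
for $1\leq i\leq g$. We call the index $i$ \emph{resonant} if $w_i=0$. The last $k$ indices are always resonant. The number
\[
h=n_g-\sum_{w_i=0}(n_i-n_{i-1})=1+\sum_{w_i\neq0}(n_i-n_{i-1})
\]
depends only on $\sigma$, $k$ and the characteristic exponents.

\begin{theoremA}\label{thm:A}
Let $0<\mu_1<\dots<\mu_g$ be a sequence of characteristic exponents, with $g\geq k$.
\begin{enumerate}
\item If an equation \eqref{eq:P} has a solution $s$ with these characteristic exponents, then $H(P)\geq H(P,s)\geq h$.
\item Suppose that $k=1$, or that no index $i\leq g-k$ is resonant. Then some equation \eqref{eq:P} with polynomial coefficients has such a solution and satisfies $H(P)=H(P,s)=h$.
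\end{enumerate}
\end{theoremA}

In the setting of \cite{CFR}, therefore, the least height is exactly $h$, for every $q$ and every choice of exponents. The bound $n_{g-1}$ holds for all equations if and only if $w_1,\dots,w_{g-2}$ are nonzero. The proof also sharpens \cite[Theorem A]{CFR} when the dicritical exponents are given (Corollary~\ref{cor:dicritical}).

\begin{corollaryA}\label{cor:A}
Suppose that $\sigma$ is the Euler derivation, or $\log q$ is real, or $q$ is not an algebraic integer. Then, for any prescribed characteristic exponents with $g\geq k$, the least height of an equation \eqref{eq:P} is
\[
r_1\cdots r_{g-k}.
\]
If $k=1$, the same holds whenever $q$ or one of its conjugates has modulus at most $1$.
\end{corollaryA}

Resonances do occur. The next result measures their effect uniformly in $q$.

\begin{theoremA}\label{thm:B}
Let $k=1$, $g\geq3$ and $h_*=n_{g-1}-n_{g-2}+n_{g-3}$.
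\begin{enumerate}
\item For any $r_1,\dots,r_g\geq2$ there are $q$, with $|q|>1$, and a $q$-difference equation \eqref{eq:P} that has a solution with these characteristic factors and satisfies $H(P)\leq h_*<r_1\cdots r_{g-1}$.
\item If $g\leq4$ or $r_{g-1}$ is prime, then $H(P,s)\geq h_*$ for every $q$. In the remaining cases, $H(P,s)>h_*-n_{g-4}$.
\item One always has $H(P,s)\geq3\cdot2^{g-3}$, and this is attained for every $g\geq3$.
\end{enumerate}
\end{theoremA}

Finally, we allow any degree in the operated variables.

\begin{theoremA}\label{thm:C}
Let $s$ be a solution of genus $g$ of a nonzero $P\in\C[[x,y,y_1,\dots,y_k]]$. Then $g\leq k\,H(P,s)$. If $P$ is a polynomial of degree at most $D$ in $y_1,\dots,y_k$ and $g>kD$, then
\[
H(P,s)\geq D+r_1\cdots r_{g-kD-1}.
\]
\end{theoremA}

Together with Corollary~\ref{cor:A}, this shows that for fixed $k,D\geq1$ the largest genus possible with height at most $H$ is $\log_2H+O(1)$.

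Three points are left open. We do not know whether $h_*$ is a lower bound for all $q$ when $g\geq5$ and $r_{g-1}$ is composite; by Theorem~\ref{thm:A}, this is a purely arithmetic question about the $w_i$. We do not prove that $h$ is attained when $k\geq2$ and some $i\leq g-k$ is resonant. Nor do we claim that Theorem~\ref{thm:C} has the best dependence on $k$ and $D$.

For $k=1$, the descent inequalities and the recurrence in Lemma~\ref{lem:equality} come from \cite[Section 3]{CFR}. The relation $w_i=w_j$ is, up to trivial factors, one of the equations that are excluded there. The Newton polygon in higher order is taken from \cite{CF12}, and our Vandermonde argument for $k$ exponents parallels the one by which \cite{CF24} bounds the rational rank of a solution. The new steps are to follow all the equality cases at once, to construct extremal equations by Pad\'e approximation, and to exclude simultaneous resonances by means of units in cyclotomic fields.

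\section{Notation and preliminary results}\label{sec:prelim}

Let $s$ be a Puiseux series of positive order. Starting from $n_0=1$, let $\mu_i$ be the least exponent of $s$ outside $\frac1{n_{i-1}}\Z$, let $r_i\geq2$ be its order modulo $\frac1{n_{i-1}}\Z$, and put $n_i=r_in_{i-1}$. The process stops after $g$ steps, and $g$ is the \emph{genus} of $s$. The series $s$ has $n_g$ conjugates over $\C((x))$.

\subsection{The Newton polygon}
Write $y_0=y$ and let $0\neq P\in\C[[x^{1/N},y_0,\dots,y_k]]$. If the part of $P$ of degree $p$ in $y_0,\dots,y_k$ is nonzero, write it as $x^{\alpha_p}F_p(y_0,\dots,y_k)$ plus terms of higher order in $x$, with $F_p\neq0$. The Newton polygon of $P$ is the convex hull of the quadrants $(\alpha_p,p)+\mathbb R_{\geq0}^2$. The \emph{height} $H(P)$ is the ordinate of its leftmost vertex.

\begin{definition}
For rational $\mu>0$, the \emph{initial form} $\ini_\mu(P)\in\C[Y]$, where $Y=(Y_0,\dots,Y_k)$, is the sum of the $F_p(Y)$ for which $\alpha_p+\mu p$ is minimal. We put $H(P,s)=\deg\ini_{\ord s}(P)$.
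\end{definition}

Thus $\ini_\mu(P)$ is the coefficient of the lowest power of $x$ in $P(x,x^\mu Y)$, and its degree is at most $H(P)$. These heights are those of \cite{CFR}: rewriting $A+B\,dy/dx$ as $xA+By_1$ only translates the polygon. Multiplication by $x$ preserves heights, so the normalization $A(0,0)=B(0,0)=0$ of \cite{CFR} can always be arranged.

The \emph{top form} and the \emph{bottom form} of a polynomial are its nonzero homogeneous parts of highest and lowest degree.

\begin{lemma}\label{lem:monotone}
If $\mu<\mu'$, the degree of $\ini_{\mu'}(P)$ is at most that of the bottom form of $\ini_\mu(P)$. In case of equality, this bottom form is the top form of $\ini_{\mu'}(P)$.
\end{lemma}
\begin{proof}
If $p$ is minimizing for $\mu$ and $p'$ for $\mu'$, adding the two inequalities gives $(\mu'-\mu)(p'-p)\leq0$. In case of equality, both forms are the same $F_p$.
\end{proof}

\subsection{Newton polygon and solutions}
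For a Puiseux series $\phi$ of positive order, put $P[\phi]=P(x,y_0+\phi,\dots,y_k+\sigma^k\phi)$. Let $\vv(\mu)=(1,\delta(\mu),\dots,\delta(\mu)^k)$. If $\ord(\phi-ax^\mu)>\mu$, the description of $\ini_\mu$ as a lowest coefficient gives
\begin{equation}\label{eq:translate}
\ini_\mu(P[\phi])(Y)=\ini_\mu(P)(Y+a\vv(\mu)).
\end{equation}

Now let $P$ have integer exponents and let $s$ be a solution. Let $a_i\neq0$ be the coefficient of $x^{\mu_i}$ in $s$, let $s_{<\mu_i}$ be the sum of the preceding terms, and put
\[
J_i=\ini_{\mu_i}(P[s_{<\mu_i}]),\qquad I_i=\ini_{\mu_i}(P[s]),\qquad \vv_i=\vv(\mu_i).
\]
By \eqref{eq:translate}, $I_i(Y)=J_i(Y+a_i\vv_i)$, so $I_i$ and $J_i$ have the same top form. Let $t_i$ and $b_i$ be the degrees of the top and bottom forms of $I_i$. Since $s$ is a solution, $P[s]$ has no part of degree $0$. Hence \eqref{eq:translate} and Lemma~\ref{lem:monotone} give
\begin{equation}\label{eq:chain}
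H(P)\geq H(P,s)\geq t_1\geq b_1\geq t_2\geq\dots\geq t_g\geq b_g\geq1.
\end{equation}
As in \cite{CFR}, $\mu_i$ is \emph{dicritical} if $J_i(C\vv_i)$ vanishes identically in $C$.

We identify a linear form $\sum c_jY_j$ with the polynomial $\sum c_jT^j$. Its value at $\vv_i$ is then its value at $T=\delta_i$.

\subsection{An example}
Take $q=16$, with the logarithm for which $q^{1/8}=-1+\sqrt{-1}$. The exponents $\frac32,\frac74,\frac{15}8$ have $r_1=r_2=r_3=2$ and
\[
\delta_1=-64,\qquad\delta_2=128\sqrt{-1},\qquad\delta_3=-128-128\sqrt{-1}.
\]
Since $\delta_2+\delta_3=2\delta_1$, the index $1$ is resonant. Consider
\[
P=(y^2-x^3)(y_1-\delta_1y)-2(\delta_2-\delta_1)x^5 .
\]
Along $x^{3/2}+x^{7/4}+cx^{15/8}$ one finds
\[
J_1=(Y_0^2-1)(Y_1-\delta_1Y_0),\quad
J_2=2Y_0(Y_1-\delta_1Y_0)-2(\delta_2-\delta_1),\quad
J_3=2(Y_1-\delta_3Y_0).
\]
Any $c\neq0$ is admissible. The later coefficients are determined one at a time, because $\delta(\nu)\neq\delta_3$ for $\nu>\frac{15}8$. So $P$ has solutions of genus $3$, although $H(P)=3<r_1r_2$.

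\subsection{Characteristic exponents}\label{sub:char}
Fix $i$ and drop it from the notation. In the coordinates $U=Y_0$ and $Z_j=Y_j-\delta^jY_0$, $1\leq j\leq k$, we have
\[
J=\sum_\beta f_\beta(U)Z^\beta,\qquad I=\sum_\beta f_\beta(U+a)Z^\beta .
\]
The exponent $\mu$ is dicritical if and only if $f_0=0$.

\begin{lemma}\label{lem:step}
If $f_\beta\neq0$, then $t-|\beta|\geq r(b-|\beta|)$. In particular:
\begin{enumerate}
\item if $\mu$ is not dicritical, then $t\geq rb$;
\item if $P$ has degree at most $D$ in $y_1,\dots,y_k$, then $t-D\geq r(b-D)$;
\item if $t=b$, then $I$ is a form in $Z$ alone.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponents of $x$ in $P[s_{<\mu_i}]$ lie in $\frac1{n_{i-1}}\Z$. So the degrees of all monomials of $J$ are congruent to $t$ modulo $r$, and the exponents in $f_\beta$ are congruent to $t-|\beta|$. The roots of $f_\beta$, with their multiplicities, are therefore stable under the $r$-th roots of unity.

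We have $\deg f_\beta\leq t-|\beta|$, so the inequality is trivial if $|\beta|>b$. Otherwise $f_\beta$ vanishes at $a\neq0$ to order at least $b-|\beta|$. It is then divisible by $(U^r-a^r)^{b-|\beta|}$, and the inequality follows. For (1) take $\beta=0$, and for (2) use $|\beta|\leq D$. In case (3), the inequality forces $|\beta|=t$.
\end{proof}

If $P$ has degree one, the top and bottom forms of $I$ are $Y_0^{t-1}\Lambda^+$ and $Y_0^{b-1}\Lambda^-$, with $\Lambda^\pm$ linear forms.

\begin{lemma}\label{lem:equality}
Let $P$ have degree one. Put $\epsilon=1$ if $\mu$ is dicritical and $\epsilon=0$ otherwise. If $\epsilon=1$, then $\Lambda^\pm(\delta)=0$. In both cases $t\geq rb-\epsilon(r-1)$, and equality implies that $\Lambda^+(T)$ is proportional to
\[
\Lambda^-(T)-\Big(1-\frac1r\Big)\Lambda^-(\delta).
\]
\end{lemma}
\begin{proof}
Write $J=f_0(U)+\sum_{j=1}^kf_j(U)Z_j$. The first assertion is clear, and the inequality is Lemma~\ref{lem:step}. Assume equality. We use the divisibilities and congruences from the proof of that lemma.

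If $\epsilon=1$, then $f_0=0$ and $f_j=c_j(U^r-a^r)^{b-1}$ with $c_j\in\C$. Both $\Lambda^+$ and $\Lambda^-$ are proportional to $\sum c_jZ_j$, and the claim follows.

If $\epsilon=0$, then $f_0=c(U^r-a^r)^b$. The quotient of $f_j$ by $(U^r-a^r)^{b-1}$ has degree at most $r-1$ and exponents congruent to $-1$ modulo $r$, so it equals $c_jU^{r-1}$. Hence $\Lambda^+=cU+\sum c_jZ_j$. Expansion at $U=a$ shows that $\Lambda^-$ is proportional to $rcU+\sum c_jZ_j$. This last form takes the value $rc$ at $\vv$, which gives the claim.
\end{proof}

\section{Main result}

\subsection{The lower bound}
Fix $1\leq j\leq g$ and a nonzero polynomial $\Lambda$ of degree at most $k$ with $\Lambda(\delta_j)=0$. Starting from $\lambda_{j-1}=0$, define
\begin{equation}\label{eq:lambda}
\lambda_{i-1}=\lambda_i+\Big(1-\frac1{r_i}\Big)\big(\Lambda(\delta_i)-\lambda_i\big),\qquad i=j-1,\dots,1.
\end{equation}
By descending induction, for $1\leq i<j$,
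\begin{equation}\label{eq:closed}
\Lambda(\delta_i)-\lambda_i=r_i\big(\Lambda(\delta_i)-\lambda_{i-1}\big)=n_iw_i^\Lambda,\qquad
w_i^\Lambda:=\sum_{l=i}^{j-1}\frac{\Lambda(\delta_l)-\Lambda(\delta_{l+1})}{n_l}.
\end{equation}

\begin{proposition}\label{pro:descent}
Let $P$ have degree one and let $h_j$ be a positive integer. Suppose that $t_j\geq h_j$ and that, in case of equality, the top form of $I_j$ is proportional to $Y_0^{t_j-1}\Lambda$. Then
\[
t_1\geq n_{j-1}h_j-\sum(n_i-n_{i-1}),
\]
where the sum is over the $i<j$ such that $\mu_i$ is dicritical and $w_i^\Lambda=0$.
\end{proposition}
\begin{proof}
For $i<j$, put $\epsilon_i=1$ if $i$ occurs in the sum and $\epsilon_i=0$ otherwise, and let $h_i=r_ih_{i+1}-\epsilon_i(r_i-1)$. Then $h_1$ is the stated bound. We prove by descending induction that $t_i\geq h_i$, and that equality makes the top form of $I_i$ proportional to $Y_0^{t_i-1}(\Lambda-\lambda_{i-1})$. For $i=j$ this is the hypothesis.

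Assume it for $i+1$, so that $b_i\geq t_{i+1}\geq h_{i+1}$. If $b_i>h_{i+1}$, Lemma~\ref{lem:equality} gives
\[
t_i\geq r_i(b_i-1)+1>r_ih_{i+1}\geq h_i,
\]
and nothing more is needed. Otherwise $b_i=t_{i+1}=h_{i+1}$. By Lemma~\ref{lem:monotone}, the bottom form of $I_i$ is then proportional to $Y_0^{b_i-1}(\Lambda-\lambda_i)$. If $\mu_i$ is dicritical, this forces $\Lambda(\delta_i)=\lambda_i$, that is, $w_i^\Lambda=0$. So $\epsilon_i$ is the number $\epsilon$ of Lemma~\ref{lem:equality}. That lemma gives $t_i\geq h_i$ and, by \eqref{eq:lambda}, the required top form in case of equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Take $j=g-k+1$, $h_j=1$ and $\Lambda=L$, so that $w_i^\Lambda=w_i$. If $t_j=1$, then by \eqref{eq:chain} and Lemma~\ref{lem:monotone}, $I_j,\dots,I_g$ are one and the same linear form. By Lemma~\ref{lem:step}(3) it vanishes at the $k$ distinct points $\delta_j,\dots,\delta_g$, so it is proportional to $L$. Proposition~\ref{pro:descent} now yields
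\[
H(P,s)\geq t_1\geq n_{g-k}-\sum_{i\leq g-k,\ w_i=0}(n_i-n_{i-1})=h.\qedhere
\]
\end{proof}

The same proposition removes terms from the sum in \cite[Theorem A]{CFR}.

\begin{corollary}\label{cor:dicritical}
Let $P$ have order and degree one, and let $\mu_j$ be the last dicritical characteristic exponent of $s$. Then $H(P,s)\geq n_g-\sum(n_i-n_{i-1})$, where the sum is only over those dicritical $\mu_i$ for which $w_i=w_j$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:step}(1) and \eqref{eq:chain} give $b_j\geq n_g/n_j$. By Lemma~\ref{lem:equality}, Proposition~\ref{pro:descent} applies with $h_j=r_j(n_g/n_j-1)+1$ and $\Lambda=T-\delta_j$. Here $w_i^\Lambda=w_i-w_j$ and $n_{j-1}h_j=n_g-(n_j-n_{j-1})$.
\end{proof}

\subsection{Equations of least height}
We shall construct an equation $L(\sigma)y=R(y)$ with $R\in\C(x,y)$, adding poles to $R$ only at the non-resonant indices.

\begin{definition}
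A rational function $R\in\C(x,y)$ is \emph{$(\lambda,\mu)$-linear} at a Puiseux series $\phi$ if it has no pole at $y=\phi$ and its Taylor series $R(\phi+\eta)=\sum_{p\geq0}c_p\eta^p$ satisfies
\[
\ord(c_1-\lambda)>0,\qquad\ord c_p\geq(1-p)\mu\quad(p\geq2).
\]
\end{definition}

This property persists when $\mu$ increases, and it is additive in $(R,\lambda)$. If it holds, the Taylor series converges $x$-adically for $\ord\eta>\mu$. Re-expanding the series shows that $R$ is also $(\lambda,\mu)$-linear at $\phi+\eta$. Consequently the error $E(\phi)=L(\sigma)\phi-R(\phi)$ satisfies, for $\nu>\mu$ and $c\in\C$,
\begin{equation}\label{eq:error}
E(\phi+cx^\nu)=E(\phi)+c\big(L(\delta(\nu))-\lambda\big)x^\nu+\text{terms of order}>\nu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Define the $\lambda_i$ by \eqref{eq:lambda}, with $\Lambda=L$ and $j=g-k+1$, and put $\lambda_i=0$ for $i>g-k$. Then
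\begin{equation}\label{eq:closedL}
L(\delta_i)-\lambda_i=r_i\big(L(\delta_i)-\lambda_{i-1}\big)=n_iw_i\qquad(1\leq i\leq g).
\end{equation}
The hypothesis of the theorem is used only through the following fact:
\begin{equation}\label{eq:nonres}
\text{if }w_i=0,\ \nu\in\tfrac1{n_i}\Z\text{ and }\nu>\mu_i,\text{ then }L(\delta(\nu))\neq\lambda_i .
\end{equation}
For $i>g-k$ this holds because $\lambda_i=0$ and $\nu$ is none of the $\mu_l$. If $i\leq g-k$, then $k=1$, and it holds because $\lambda_i=L(\delta_i)$ and $L\circ\delta$ is injective.

Put $\mu_0=0$ and $\mu_{g+1}=\infty$. For $0\leq i\leq g$ we construct $R_i\in\C(x,y)$ and a series $s_i$ such that:
\begin{enumerate}
\item[(a)] $s_i$ has characteristic exponents $\mu_1,\dots,\mu_i$, and all its exponents are positive and less than $\mu_{i+1}$;
\item[(b)] $R_i$ is $(\lambda_i,\mu_i)$-linear at $s_i$;
\item[(c)] $L(\sigma)s_i-R_i(s_i)$ has order greater than $\mu_{i+1}$, and vanishes if $i=g$.
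\end{enumerate}
Start with $R_0=\lambda_0y$ and $s_0=0$. Given $R_{i-1}$ and $s_{i-1}$, put $\phi=s_{i-1}+x^{\mu_i}$, which is a finite sum. By \eqref{eq:error} and \eqref{eq:closedL},
\[
E:=L(\sigma)\phi-R_{i-1}(\phi)=n_{i-1}w_i\,x^{\mu_i}+\text{terms of higher order},\qquad E\in\C(x^{1/n_i}).
\]

\textbf{Resonant case.} Here $\lambda_i=\lambda_{i-1}$ and $\ord E>\mu_i$. Keep $R_i=R_{i-1}$. By \eqref{eq:error} and \eqref{eq:nonres}, we can cancel successively the terms of the error of order $\nu<\mu_{i+1}$, by adding to $\phi$ terms $cx^\nu$ with $\nu\in\frac1{n_i}\Z$ and $\nu>\mu_i$. Call the result $s_i$. For $i=g$ the process converges to an exact solution. For $i<g$ it is finite, and (c) holds because $\mu_{i+1}\notin\frac1{n_i}\Z$.

\textbf{Non-resonant case.} Now $\ord E=\mu_i$, and we take $s_i=\phi$. There are $G,M\in\C(x)[y]$, not both zero, such that
\[
G(\phi)=E\,M(\phi),\qquad\deg G<n_{i-1},\qquad\deg M\leq n_i-n_{i-1}.
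\]
Indeed, this is a homogeneous system of $n_i$ linear equations over $\C(x)$ in $n_i+1$ unknowns. As $\phi$ has degree $n_i$ and $E\neq0$, both $G(\phi)$ and $M(\phi)$ are nonzero. Put $R_i=R_{i-1}+G/M$. Then (a) holds and the error at $s_i$ vanishes. To prove (b) we locate the roots of $G$ and $M$.

Call a Puiseux series $\gamma$ \emph{close} if $\ord(\gamma-s_{i-1})\geq\mu_i$. Let $F\in\C(x)[y]$ be nonzero, of degree less than $n_i$, with $p$ close roots counted with multiplicity. We make three observations.
\begin{itemize}
\item The $n_{i-1}$ conjugates of $s_{i-1}$ differ from one another at orders less than $\mu_i$. Hence $\deg F\geq p\,n_{i-1}$.
\item A close root $\gamma$ has no term in $x^{\mu_i}$, since otherwise it would have at least $n_i$ conjugates. Thus $\phi-\gamma$ has leading term $x^{\mu_i}$. For every other root, $\ord(\phi-\gamma)=\ord(s_{i-1}-\gamma)<\mu_i$.
\item The set of close roots is Galois stable over $\C((x^{1/n_{i-1}}))$. So $F=F_1F_2$ over this field, where $F_1$ is monic and collects the close roots. Therefore
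\[
\ord F(\phi)=p\mu_i+\ord F_2(s_{i-1})\in p\mu_i+\tfrac1{n_{i-1}}\Z .
\]
\end{itemize}
By the first observation, $G$ has no close roots and $M$ has $p\leq r_i-1$ of them. By the third, the equality $G(\phi)=E\,M(\phi)$ gives $(p+1)\mu_i\in\frac1{n_{i-1}}\Z$. Hence $p=r_i-1$ and $\deg M=n_i-n_{i-1}$. Now
\[
\frac GM(\phi+\eta)=E\prod_{G(\gamma)=0}\Big(1+\frac\eta{\phi-\gamma}\Big)\prod_{M(\gamma)=0}\Big(1+\frac\eta{\phi-\gamma}\Big)^{-1}.
\]
By the second observation, the coefficient of $\eta^l$ has order at least $(1-l)\mu_i$, and the coefficient of $\eta$ has constant term $-(r_i-1)n_{i-1}w_i$. This number is $\lambda_i-\lambda_{i-1}$, by \eqref{eq:closedL}. So $G/M$ is $(\lambda_i-\lambda_{i-1},\mu_i)$-linear at $\phi$, and (b) follows.

At the end, $s_g$ solves $L(\sigma)y=R_g(y)$, where
\[
R_g=\lambda_0y+\sum_{w_i\neq0}\frac{G_i}{M_i},\qquad\deg G_i<\deg M_i=n_i-n_{i-1}.
\]
Multiply the equation by $\prod M_i$, which has degree $h-1$, and clear the denominators in $x$. We obtain a polynomial equation \eqref{eq:P} of total degree at most $h$ in $y_0,\dots,y_k$. Thus $H(P)\leq h$, and part (1) gives equality.
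\end{proof}

\subsection{Proof of Corollary~\ref{cor:A}}\label{sub:corA}
By Theorem~\ref{thm:A}, it suffices to show that $w_i\neq0$ for $i\leq g-k$.

In the differential case, and when $\log q$ is real, the sequence $\delta_1,\dots,\delta_g$ is real and strictly monotone. The polynomial $L$ is then strictly monotone on the half-line that ends at $\delta_{g-k+1}$ and contains the earlier $\delta_l$. So all the summands of $w_i$ are nonzero and have the same sign.

In the general $q$-difference case, put $z=q^{1/n_g}$ and $e_l=n_g\mu_l$, so that $\delta_l=z^{e_l}$. For $l\leq g-k$, the expression $L(\delta_l)$ is an integer polynomial in $z$ with leading term $(-1)^kz^{e_{g-k+1}+\dots+e_g}$. In $n_{g-k}w_i$ these leading terms cancel in every summand but the last, which is $L(\delta_{g-k})$. So $n_{g-k}w_i$ is, up to sign, a monic integer polynomial in $z$. If it vanishes, $q$ is an algebraic integer.

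Now let $k=1$. For $i<j\leq g$ we have $n_{j-1}(w_j-w_i)=\Psi_{ij}(z)$, where
\[
\Psi_{ij}(X)=\sum_{l=i}^{j-1}\frac{n_{j-1}}{n_l}\big(X^{e_{l+1}}-X^{e_l}\big)\in\Z[X].
\]
The coefficient of $X^{e_i}$ is negative, those of $X^{e_{i+1}},\dots,X^{e_j}$ are positive, and they add up to $0$. By the triangle inequality,
\begin{equation}\label{eq:disc}
\Psi_{ij}(\alpha)=0,\quad0<|\alpha|\leq1\quad\Longrightarrow\quad\alpha^{e_l-e_i}=1\ \text{ for }i<l\leq j .
\end{equation}
If $w_i=0$ with $i<g$, every conjugate of $z$ is a root of $\Psi_{ig}$ and is not a root of unity. Hence all conjugates of $z$, and so all those of $q$, have modulus greater than $1$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
We keep $k=1$, $z$ and $e_l$ as above. Put
\[
r=r_{g-1},\qquad\rho=r_g,\qquad u=e_{g-1}-e_{g-2},\qquad v=e_g-e_{g-2},\qquad c=\gcd(u,v).
\]
Since $\gcd(n_g,e_1,\dots,e_l)=n_g/n_l$, we have $\gcd(u,r\rho)=\rho$ and $\gcd(v,\rho)=1$. Moreover $\Psi_{g-2,g}=X^{e_{g-2}}F$, where
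\[
F=X^v+(r-1)X^u-r=(X^c-1)\,Q(X).
\]
Here $Q\in\Z[X]$ is monic and $Q(0)=r$. By \eqref{eq:disc}, the roots of $F$ in the closed unit disc are the $c$-th roots of unity, and they are simple. So every root of $Q$ has modulus greater than $1$, and $w_{g-2}=0$ if and only if $Q(z)=0$.

\begin{proposition}\label{pro:single}
If $r$ is prime and $w_{g-2}=0$, then $w_i\neq0$ for all $i<g-2$.
\end{proposition}
\begin{proof}
The constant term of any nonconstant monic integer factor of $Q$ has modulus greater than $1$. As $r$ is prime, $Q$ is irreducible (a classical argument; see \cite{KR}). Thus $Q$ is the minimal polynomial of $z$.

Put $j=g-2$, $d=r\rho$ and $N=r_jd$, and suppose that $w_i=0$ for some $i<j$. Then $\Psi_{ij}(z)=0$. Also, $\Psi_{ij}$ is a polynomial in $X^d$ that vanishes at $1$. Hence $(X^d-1)Q$ divides $\Psi_{ij}$ in $\Z[X]$.

Let $\zeta^N=1$ and $\zeta^d\neq1$. Since $N$ divides $e_l$ for $l<j$, we have $\Psi_{ij}(\zeta)=\zeta^{e_j}-1$. This number divides $\zeta^d-1$ in $\Z[\zeta]$, because $\gcd(e_j,N)=d$. Therefore $Q(\zeta)$ is a unit.

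Consider the set
\[
S=\{\zeta:\ \zeta^N=1,\ \zeta^d\neq1,\ \zeta^u\neq1\}.
\]
It contains the primitive $N$-th roots of unity. It is stable under Galois conjugation and under multiplication by $\rho$-th roots of unity. For $W\in\Z[X]$, the product $\Pi(W)=\prod_{\zeta\in S}|W(\zeta)|$ is thus a nonnegative integer. We have shown that $\Pi(Q)=1$, so $\Pi(F)=\Pi(X^c-1)$. Since $\gcd(c,\rho)=1$ and $c\rho$ divides $u$,
\begin{equation}\label{eq:upper}
\Pi(F)^\rho=\Pi(X^{c\rho}-1)\leq\Pi(X^u-1).
\end{equation}

On the other hand, for $\zeta\in S$ put $\gamma=r-(r-1)\zeta^u$. Then $|\gamma|^2=1+r(r-1)|1-\zeta^u|^2$. As $\rho\mid u$ and $\gcd(v,\rho)=1$,
\[
\prod_{\omega^\rho=1}|F(\omega\zeta)|=|\gamma^\rho-\zeta^{v\rho}|\geq|\gamma|^2-1\geq2\,|1-\zeta^u|^2 .
\]
Multiplying over $S$ gives $\Pi(F)^\rho\geq2^{|S|}\,\Pi(X^u-1)^2$. This contradicts \eqref{eq:upper}, because $\Pi(X^u-1)\geq1$.
\end{proof}

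\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consecutive indices cannot both be resonant, since $w_i-w_{i+1}=(\delta_i-\delta_{i+1})/n_i\neq0$. In particular $w_{g-1}\neq0$, and
\[
h=n_{g-1}-\sum_{i\leq g-2,\ w_i=0}(n_i-n_{i-1}).
\]

(1) Take $\mu_i=1+\sum_{l\leq i}1/n_l$. Let $z$ be a root of the corresponding polynomial $Q$, and put $\log q=n_g\log z$. Then $|q|>1$ and $w_{g-2}=0$, so $h\leq h_*$. Now apply Theorem~\ref{thm:A}(2).

(2) If $w_{g-2}\neq0$, then $h\geq n_{g-1}-(n_{g-3}-1)>h_*$, because $n_{g-2}\geq2n_{g-3}$. If $w_{g-2}=0$, then
\[
h=h_*-\sum_{i\leq g-4,\ w_i=0}(n_i-n_{i-1}).
\]
The sum is empty if $g\leq4$ and, by Proposition~\ref{pro:single}, if $r_{g-1}$ is prime. Otherwise it is at most $n_{g-4}-1$.

(3) If $r_{g-1}=2$, then $h\geq h_*=n_{g-2}+n_{g-3}\geq3\cdot2^{g-3}$. If $r_{g-1}\geq3$, then $h>n_{g-1}-n_{g-2}\geq2^{g-1}$. Part (1), with all $r_i=2$, shows that the bound is attained.
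\end{proof}

The examples in (1) do not rely on an unusual branch of the logarithm. Multiply the exponents by a large integer coprime to $n_g$, and divide $\log q$ by that integer. This preserves all the $r_i$ and $\delta_i$, and the new logarithm is the principal one.

\section{Equations of higher degree}

Lemmas~\ref{lem:monotone} and~\ref{lem:step} hold in any degree. They limit how long the sequence $t_i$ can stay constant.

\begin{lemma}\label{lem:count}
For every integer $\tau\geq0$, at most $k\tau$ indices $i$ satisfy $t_i\leq\tau$.
\end{lemma}
\begin{proof}
Suppose that $t_i=\dots=t_{i+k}=t$. By \eqref{eq:chain} and Lemma~\ref{lem:monotone}, $I_i,\dots,I_{i+k-1}$ all equal one form of degree $t$, which is also the top form of $I_{i+k}$. By Lemma~\ref{lem:step}(3), this form is invariant under translation along $\vv_i,\dots,\vv_{i+k-1}$. These $k$ vectors are linearly independent (Vandermonde). So the form is $c\Lambda^t$, where $\Lambda=\prod_{l=i}^{i+k-1}(T-\delta_l)$ is viewed as a linear form.

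Since $\Lambda(\delta_{i+k})\neq0$, the exponent $\mu_{i+k}$ is not dicritical, and so $1\leq b_{i+k}\leq t/2$. Hence $t\geq2$, and the value $t$ is taken exactly $k+1$ times.

We claim that the value $t-1$ is not taken at all. This is clear if $t\geq3$. If $t=2$, then $r_{i+k}=2$, and the degree congruence in the proof of Lemma~\ref{lem:step} gives $J_{i+k}=c\Lambda^2+c'$ with $c'\in\C$. The bottom form of $I_{i+k}$ is then proportional to $\Lambda$. If $i+k<g$, the form $I_{i+k+1}$ would be proportional to $\Lambda$ as well. Lemma~\ref{lem:step}(3) would give $\Lambda(\delta_{i+k+1})=0$, which is false. This proves the claim.

Thus each value $t$ is taken at most $k$ times, unless it is taken $k+1\leq2k$ times and the positive value $t-1$ is omitted. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Lemma~\ref{lem:count} with $\tau=H(P,s)$ gives the first assertion. If $g>kD$, the same lemma gives $t_{g-kD}\geq D+1$. By Lemma~\ref{lem:step}(2) and \eqref{eq:chain}, $t_i-D\geq r_i(t_{i+1}-D)$ for $i<g$. Hence
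\[
H(P,s)-D\geq t_1-D\geq r_1\cdots r_{g-kD-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}
\bibitem{CF12} J. Cano and P. Fortuny Ayuso, \emph{Power series solutions of non-linear $q$-difference equations and the Newton--Puiseux polygon}, arXiv:1209.0295.
\bibitem{CF24} J. Cano and P. Fortuny Ayuso, \emph{The rational rank of the support of generalized power series solutions of differential and $q$-difference equations}, arXiv:2406.06115.
\bibitem{CFR20} J. Cano, P. Fortuny Ayuso and J. Rib\'on, \emph{The local Poincar\'e problem for irreducible branches}, arXiv:2007.04757.
\bibitem{CFR} J. Cano Torres, P. Fortuny Ayuso and J. Rib\'on, \emph{Complexity of Puiseux solutions of differential and $q$-difference equations of order and degree one}, Publ. Mat. \textbf{68} (2024), 331--358; arXiv:2310.15409.
\bibitem{Car} M. M. Carnicer, \emph{The Poincar\'e problem in the nondicritical case}, Ann. of Math. (2) \textbf{140} (1994), 289--294.
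\bibitem{FR} P. Fortuny Ayuso and J. Rib\'on, \emph{The Poincar\'e problem for reducible curves}, arXiv:2310.13131.
\bibitem{GH} Y. Genzmer and M. E. Hernandes, \emph{On the Saito number of plane curves}, arXiv:2406.13729.
\bibitem{KR} B. Koley and A. Satyanarayana Reddy, \emph{An irreducibility criterion for polynomials over integers}, arXiv:1907.03307.
\end{thebibliography}

\end{document}
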